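\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hit}{Hit}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fg}{\mathfrak{g}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Word measures and simple closed curves]{Word measures on
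$\SU(n)$-character varieties detect simple closed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14M35. Secondary: 14D07, 53D30, 57K20, 60B15}
\keywords{Character varieties, word measures, surface group, periods, monodromy}

\begin{document}

\begin{abstract}
Fix any $n\geq 2$ and a closed surface of genus $g\geq 2$. We prove that the
distribution of the holonomy of a loop under a random flat $\SU(n)$-connection
decides whether the loop is simple, and determines its topological type if it
is. The density of this distribution is piecewise polynomial for powers of
simple curves, and has non-solvable monodromy for every other loop.

The proof expresses the density as a period of a logarithmic form on the complex
character variety. Its monodromy is controlled by mixed Hodge theory, and the
poles of the form are located by means of Hitchin representations.
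\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Sigma$ be a closed oriented surface of genus $g\geq 2$, with fundamental
group $\pi$, and let $K=\SU(n)$, $n\geq 2$. The moduli space of flat
$K$-connections on $\Sigma$ is
 $$
 \cM_K=\Big\{(A_1,B_1,\ldots,A_g,B_g)\in K^{2g}\ \Big|\
 \prod_{i=1}^g[A_i,B_i]=1\Big\}\Big/K .
 $$
Its irreducible locus carries the symplectic form of Atiyah and Bott \cite{AB}
and Goldman \cite{Go84}. The symplectic volume is finite, and we normalise it to
be a probability measure. Each $\gamma\in\pi$ then gives a random conjugacy class
$\rho(\gamma)$ in $K$. We call its distribution the \emph{word measure}
$\nu_\gamma$. It depends only on the orbit of $\gamma$ under $\Aut(\pi)$.

Word measures have been studied mostly for free groups, where the generators are
sent to independent Haar random elements. The central problem is to recover the
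orbit of a word from its measures. Puder and Parzanchevski \cite{PP} proved that
the symmetric groups, taken together, detect the primitive words. They asked
whether a single compact Lie group is enough \cite[Section 9]{PP}, and Gelander
asked this for $\mathrm{U}(2)$ (see \cite[Section 6]{MP19}). Magee and Puder
\cite{MP21} showed that surface words are detected by their measures, again using
infinite families of groups.

On a closed surface the distinguished orbits are those of the simple closed
curves, and their measures are known. The eigenvalues of the holonomy along a
simple curve generate the twist flows of Goldman \cite{Go86}, which Jeffrey and
Weitsman \cite{JW} used to bring the theorem of Duistermaat and Heckman \cite{DH}
to bear on $\cM_K$. The volume formulae of Witten \cite{Wi} give the densities
explicitly, and they are piecewise polynomial in the eigenvalue angles. For loops
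with self-intersections, Magee \cite{Ma} obtained expansions of the expected
trace as $n\to\infty$, and L\'evy \cite{Le} has recently given a combinatorial
formula for Wilson loop expectations under the Yang--Mills measure.

In this paper we consider the question of a single compact Lie group for surface
groups. We show that the answer is positive, and that any one of the groups
$\SU(n)$ will do. We call $c\in\pi$ \emph{simple} if it is non-trivial and freely
homotopic to a simple closed curve.

\begin{thm}\label{thm:A}
Fix $n\geq 2$. Let $\gamma,c\in\pi$, with $c$ simple. Then $\nu_\gamma=\nu_c$ if
and only if an automorphism of $\pi$ takes $c$ to $\gamma$. In particular, a loop
with the same word measure as a simple curve is simple.
\end{thm}

This is deduced from a dichotomy for the germ of the density at one point. Put
$r=n-1$, and identify the diagonal torus $T\subset\SL(n,\CC)$ with $(\CC^*)^r$ by
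means of the first $r$ entries. The regular conjugacy classes of $K$ are
represented by $\lambda=e^{i\theta}\in T$, with $\theta$ in the open alcove
 $$
 \fA=\{\theta\in\RR^n\ |\ \theta_1>\cdots>\theta_n>\theta_1-2\pi,\
 \textstyle\sum\theta_j=0\}.
 $$
Let $\gamma\neq 1$. We shall see that $\nu_\gamma=p_\gamma(\theta)\,d\theta$,
where $p_\gamma$ is analytic on an open subset $\fA_\gamma\subset\fA$ of full
measure. Each germ of $p_\gamma$ on $\fA_\gamma$, regarded as a function of
$\lambda$, continues analytically along all paths in a Zariski open subset of
$T$. Its branches span a finite dimensional vector space, on which its monodromy
group acts.

\begin{thm}\label{thm:B}
Fix $n\geq 2$ and $\gamma\in\pi\setminus\{1\}$, and let $p$ be a non-zero germ of
$p_\gamma$ at a point of $\fA_\gamma$.
\begin{itemize}
\item[(i)] If $\gamma$ is a power of a simple element, then $p$ is a polynomial
in $\theta$, so its monodromy group is abelian.
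\item[(ii)] Otherwise, no non-zero linear combination of branches of $p$ is an
algebraic function of $\lambda$, and the monodromy group of $p$ is not virtually
solvable.
\end{itemize}
\end{thm}

Thus polynomiality on any open set on which the density is positive already
characterises the powers of simple curves. We record two further consequences,
the second of which concerns free groups.

\begin{cor}\label{cor:C}
Fix $n\geq 2$.
\begin{itemize}
\item[(i)] For no $\gamma\in\pi$ is $\rho(\gamma)$ distributed as the class of a
Haar random element of $K$.
\item[(ii)] Let $w$ be a word in free generators $a_1,b_1,\ldots,a_h,b_h$, and
put $\partial=\prod[a_i,b_i]$. Suppose that, for a Haar random point of $K^{2h}$,
the conjugacy classes of $w$ and $\partial$ have the same joint distribution as
those of $a_1$ and $\partial$. Then $w$ is primitive.
\end{itemize}
\end{cor}

Our method is to fibre the complex character variety over the eigenvalues of
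$\rho(\gamma)$, so that $p_\gamma$ becomes a period of the fibres. The use of
monodromy to show that a volume function is not algebraic goes back to Newton,
and was developed by Arnold and Vassiliev \cite{Va}; see also Duistermaat and van
der Kallen \cite{DK}. What makes the monodromy accessible here is that the
symplectic volume form is a product of logarithmic differentials. We use it in
the way that a toric symbol is used to define a higher normal function (compare
Doran and Kerr \cite{DoK}), and we apply Andr\'e's normality theorem \cite{An}.
For $\SL(2,\CC)$, the log Calabi--Yau geometry of character varieties was studied
by Whang \cite{Wh}, and the relation between valuations and laminations by Morgan
and Shalen \cite{MS} and by March\'e and Simon \cite{MaS}. In higher rank we use
the geodesic currents of Martone and Zhang \cite{MZ}, which were applied to
degenerations by Burger, Iozzi, Parreau and Pozzetti \cite{BIPP}.

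Section \ref{sec:periods} reviews the Hodge theory that we need and proves a
general criterion for periods to be transcendental. In section \ref{sec:toric} we
describe toric coordinates on the character variety. Section \ref{sec:poles}
verifies the hypothesis of the criterion; this is where the self-intersections of
$\gamma$ are used. The measures of simple curves are discussed in section
\ref{sec:simple}, and the results above are proved in section \ref{sec:general}.

The original questions of Puder, Parzanchevski and Gelander on free groups are
not settled here. Our argument does not apply to them, because the Haar volume
form of $\SL(n,\CC)$ has poles of higher order at infinity.

\section{Periods of logarithmic forms}\label{sec:periods}

We begin with some facts from mixed Hodge theory, for which we refer to
\cite{De,PS}. A mixed Hodge structure $E$ has a canonical bigrading
$E_\CC=\bigoplus I^{p,q}(E)$, due to Deligne, with
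 $$
 F^p=\bigoplus_{p'\geq p}I^{p',q},\qquad W_k=\bigoplus_{p+q\leq k}I^{p,q}.
 $$
It is preserved by morphisms, and is compatible with duals and tensor products.
The cohomology $H^k$ of a pair of complex varieties has $I^{p,q}=0$ unless
$0\leq p,q\leq k$. For an algebraic family of pairs these groups form an
admissible graded-polarisable variation over a dense Zariski open subset of the
base \cite{SZ,Sa}.

\begin{thm}\label{thm:hodge}
Let $E$ be an admissible graded-polarisable variation of integral mixed Hodge
structure on a smooth connected variety $S$. Let $H$ be the identity component of
the Zariski closure of its monodromy group.
\begin{itemize}
\item[(i)] \textup{(Theorem of the fixed part \cite{SZ}.)} The space of global
flat sections has a mixed Hodge structure for which evaluation at every point of
$S$ is a morphism.
\item[(ii)] \textup{(Andr\'e \cite{An}.)} For $b$ outside a meagre subset of $S$,
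the group $H$ is normal in the Mumford--Tate group of $E_b$. The radical of $H$
is unipotent, so $H$ has no non-trivial characters.
\end{itemize}
\end{thm}

We shall work in the following situation. Let $X^\circ$ be a smooth
quasi-projective variety of pure dimension $N$, not necessarily connected, with
morphisms
 $$
 x:X^\circ\to\TT=(\CC^*)^N,\qquad \lambda:X^\circ\to T=(\CC^*)^r .
 $$
We assume that $x$ is \'etale, that $\lambda$ is dominant on each component, and
that $m:=N-r>0$. Put
 $$
 \Omega=\dlog x_1\wedge\cdots\wedge\dlog x_N .
 $$
Choose a smooth projective compactification $\overline X$ of $X^\circ$, with
simple normal crossing boundary, such that $\lambda$ extends to a morphism
$\overline X\to(\PP^1)^r$. The form $\Omega$ has at most simple poles. Let $P$ be
its polar divisor, let $Z$ be the union of the other boundary components, and put
$X=\overline X\setminus P$.

There is a dense Zariski open subset $S\subset T$ over which $\lambda$ is smooth
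on $\overline X$ and on every intersection of boundary components. For $b\in S$
write
 $$
 Y_b=X\cap\lambda^{-1}(b),\qquad V_b=H^m(Y_b,Y_b\cap Z).
 $$
The equation $\Omega=\dlog\lambda_1\wedge\cdots\wedge\dlog\lambda_r\wedge\eta$
defines a regular $m$-form $\eta$ on each $Y_b$. By a \emph{period} we mean a
germ of a function
 $$
 b\longmapsto\int_{\sigma_b}\eta ,
 $$
where $\sigma_b\in H_m(Y_b,Y_b\cap Z;\CC)$ is locally constant in $b$. Periods
continue analytically along all paths in $S$. Consider the condition
\begin{equation}\label{eq:star}
\text{no intersection of $m$ distinct components of $P$ dominates $T$.}
\end{equation}

\begin{prop}\label{prop:periods}
If \eqref{eq:star} holds, then no non-zero period is an algebraic function.
\end{prop}

\begin{proof}
Suppose that $f\neq0$ is an algebraic period, given by a class $\sigma$ over a
small polydisc $O\subset S$. After shrinking $O$, there are a finite \'etale
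cover $B$ of an affine open subset of $T$, and a section of it over $O$, such
that $f$ is the restriction of a regular function on $B$.

\emph{Step 1: two variations.} For $b\in T$, let $D_b\subset\overline X$ and
$D'_b\subset B$ be the inverse images of $\bigcup_i\{\lambda_i=b_i\}$. Fix a
general point $a\in O$. By Bertini's theorem, $P+Z+D_a+D_b$ has simple normal
crossings for $b$ in a dense Zariski open subset $S_1\subset S$, on which we also
require $b_i\neq a_i$ for all $i$. After shrinking $S_1$, the groups
 $$
 E_b=H^N\big(X,\,X\cap(Z\cup D_a\cup D_b)\big),\qquad
 E'_b=H^r(B,\,D'_a\cup D'_b)
 $$
form admissible variations. The forms $\Omega$ and
$f\dlog\lambda_1\wedge\cdots\wedge\dlog\lambda_r$ have top degree, so they define
holomorphic sections $e$ of $E$ and $e'$ of $E'$.

For $b\in O$, let $[a,b]\subset O$ be the product of the segments from $a_i$ to
$b_i$. It lifts to a relative cycle in $B$, which defines a flat linear form
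$\psi'$ on $E'$. Sweeping $\sigma$ over $[a,b]$ gives a relative cycle in $X$,
which defines a flat linear form $\psi$ on $E$. With suitable orientations,
Fubini's theorem gives
\begin{equation}\label{eq:box}
 \psi(e(b))=\int_{[a,b]}f\dlog\lambda_1\wedge\cdots\wedge\dlog\lambda_r
 =\psi'(e'(b)).
\end{equation}
Let $\nabla_i$ be the Gauss--Manin derivative along $b_i\,\partial/\partial b_i$,
and put $\xi=\nabla_1\cdots\nabla_r e$. Then
\begin{equation}\label{eq:xi-period}
 \psi(\xi(b))=f(b).
\end{equation}

\emph{Step 2: the Hodge types of $e$ and $\xi$.} Write $D=Z+D_a+D_b$. The group
$E_b$ and its Hodge filtration are computed by the complex
$\Omega^\bullet_{\overline X}(\log(P+D))(-D)$. Hence
$F^NE_b=H^0(\overline X,K_{\overline X}(P))$, and this space contains $e(b)$.
Restriction gives a morphism
 $$
 j:E_b\to H^N(X^\circ),
 $$
which is flat in $b$. It is injective on $F^N$, since a non-zero logarithmic form
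has non-zero cohomology class. The class $j(e(b))=[\Omega]$ comes from
$H^N(\TT)$, so it lies in $I^{N,N}$. Therefore
\begin{equation}\label{eq:type-e}
 e(b)\in I^{N,N}(E_b).
\end{equation}

When $b_i$ moves, a relative cycle changes by the chain swept out by the part of
its boundary lying on $\{\lambda_i=b_i\}$. So $b_i\,\partial/\partial b_i$ takes
the integral of $\Omega$ over the cycle to the integral of
$\Omega/\dlog\lambda_i$ over that part of the boundary. Applying this for
$i=1,\ldots,r$, we see that $\xi(b)$ is, up to sign, the image of $[\eta]$ under
the iterated coboundary $V_b\to E_b$. This map is a morphism of mixed Hodge
structures, and $[\eta]\in F^mV_b$ because $\eta$ is logarithmic.

The space $\Gr^W_{2m}H^m(Y_b)$ is a subquotient of the degree zero cohomology of
the $m$-fold intersections of components of $P$ in $\lambda^{-1}(b)$. These
intersections are empty by \eqref{eq:star}. Since $H^{m-1}(Y_b\cap Z)$ has
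weights at most $2m-2$, we obtain $I^{m,m}(V_b)=0$. Thus
\begin{equation}\label{eq:type-xi}
 \xi(b)\in\bigoplus_{q<m}I^{m,q}(E_b).
\end{equation}

\emph{Step 3: the local system generated by $e$.} Let $H$ be the group of Theorem
\ref{thm:hodge} for $E\oplus E'$. Passing to a finite \'etale cover of $S_1$, we
may assume that the monodromy group is contained in $H$. Choose $b_0$ over $O$ at
which Theorem \ref{thm:hodge}(ii) applies and $f(b_0)\neq0$. Let
 $$
 \cA\subset\End(E_{b_0})\oplus\End(E'_{b_0})
 $$
be the linear span of $H$. It is defined over the rationals and stable under the
Mumford--Tate group, so it is a mixed Hodge substructure. From now on we take
complex coefficients, and put $L=\cA\cdot e(b_0)$. By \eqref{eq:type-e}, $L$ is a
bigraded subspace of $E_{b_0}$, with
\begin{equation}\label{eq:L}
 L\cap I^{p,q}(E_{b_0})=I^{p-N,q-N}(\cA)\cdot e(b_0).
\end{equation}
It is stable under $H$, so it extends to a local subsystem with fibres $L_b$.
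Since $j$ is invariant under monodromy, $j(L_b)=\CC[\Omega]$ for all $b$.

We claim that $e(b)\in L_b$ for all $b$. Let $u=\dim L$. As $H$ has no
non-trivial characters, a generator of $\bigwedge^uL$ extends to a global flat
section of $\bigwedge^uE$. This section lies in a single $I^{p,q}$ at $b_0$, and
hence at every $b$, by Theorem \ref{thm:hodge}(i). So the two-dimensional torus
which defines the bigrading of $E_b$ preserves the line $\bigwedge^uL_b$. It
therefore preserves $L_b$, that is, $L_b$ is bigraded. It follows that $[\Omega]$
has a preimage under $j$ in $L_b\cap I^{N,N}(E_b)$. This preimage is $e(b)$,
because $j$ is injective on $F^N$. This proves the claim. Differentiating, we get
$\xi(b_0)\in L$.

\emph{Step 4: conclusion.} By \eqref{eq:type-xi} and \eqref{eq:L}, we can write
 $$
 \xi(b_0)=A\,e(b_0),\qquad A\in\bigoplus_{q<-r}I^{-r,q}(\cA).
 $$
The Hodge types of $E'_{b_0}$ lie in $[0,r]^2$, so $A$ acts as zero on
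$E'_{b_0}$. On the other hand, analytic continuation of \eqref{eq:box} gives
$\psi(h\,e(b_0))=\psi'(h\,e'(b_0))$ for all $h$ in the monodromy group, and so
for all $h\in\cA$. Taking $h=A$ and using \eqref{eq:xi-period}, we get
$f(b_0)=0$. This contradicts the choice of $b_0$.
\end{proof}

\begin{cor}\label{cor:periods}
If \eqref{eq:star} holds, then the monodromy group of a non-zero period is not
virtually solvable.
\end{cor}

\begin{proof}
The span of the branches of the period is a subquotient of the dual of $V_b$.
So the group $H$ of Theorem \ref{thm:hodge} for $V$ acts on it. If the monodromy
group were virtually solvable, the image of $H$ would be connected and solvable.
It would preserve a line by the Lie--Kolchin theorem, and would fix it pointwise
by Theorem \ref{thm:hodge}(ii). This gives a non-zero period with finitely many
branches. Periods have moderate growth, by the regularity of the Gauss--Manin
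connection, so this period is algebraic. This contradicts Proposition
\ref{prop:periods}.
\end{proof}

To check \eqref{eq:star} we shall use an elementary description of the poles of
$\Omega$. For a divisorial valuation $v$ of a finite extension of $\CC(\TT)$, put
 $$
 w(v)=(v(x_1),\ldots,v(x_N))\in\ZZ^N .
 $$
For a component $Q$ of $P$ we write $w(Q)=w(\ord_Q)$. For $w\in\ZZ^N$ and
$y\in\TT$ we write $t^wy=(t^{w_1}y_1,\ldots,t^{w_N}y_N)$.

\begin{lem}\label{lem:toric}
\begin{itemize}
\item[(i)] Suppose that $\Omega$ has a pole at $v$, and let $w=w(v)$. Then
$w\neq0$, and
 $$
 v\Big(\sum c_kx^k\Big)=\min\{\langle k,w\rangle\ |\ c_k\neq0\}
 $$
for every non-zero Laurent polynomial. Consequently, if $F\in\CC(\TT)^*$ and
$y\in\TT$ is general, then $t^{-v(F)}F(t^wy)$ has a finite non-zero limit as
$t\to0$.
\item[(ii)] If distinct components $Q_1,\ldots,Q_s$ of $P$ have a common point,
then $w(Q_1),\ldots,w(Q_s)$ are linearly independent.
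\end{itemize}
\end{lem}

\begin{proof}
(i) If $w=0$, then $\Omega$ has no pole. Otherwise, after a monomial change of
coordinates, $v(x_1)\neq0$ and $v(x_i)=0$ for $i\geq2$. The residue of $\Omega$
is then $\pm v(x_1)\dlog\bar x_2\wedge\cdots\wedge\dlog\bar x_N$, where the bars
denote classes in the residue field. It is non-zero, so
$\bar x_2,\ldots,\bar x_N$ are algebraically independent. Hence the terms of
least valuation in a Laurent polynomial cannot cancel.

(ii) Near a general point of $\bigcap Q_j$, take coordinates $z_1,\ldots,z_N$
with $Q_j=\{z_j=0\}$. No other boundary component passes through this point. So
each $x_i$ is a unit times a monomial in $z_1,\ldots,z_s$, and
 $$
 \Omega=u\,\dlog z_1\wedge\cdots\wedge\dlog z_s\wedge dz_{s+1}\wedge\cdots
 \wedge dz_N .
 $$
The function $u$ has no zero on $X^\circ$ and does not vanish identically on any
$Q_j$, so it is a unit. If the $w(Q_j)$ were dependent, then after a monomial
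change of coordinates at most $s-1$ of the $x_i$ would be non-units. Then $u$
would vanish on $\bigcap Q_j$, which is impossible.
\end{proof}

\section{Toric coordinates on the character variety}\label{sec:toric}

Let $\cM=\Hom(\pi,\SL(n,\CC))/\!/\SL(n,\CC)$. This is an irreducible affine
variety \cite{Li}, of dimension
 $$
 N=(n^2-1)(2g-2).
 $$
The locus $\cM^s$ of irreducible representations is smooth, and carries Goldman's
algebraic symplectic form \cite{Go84}. We write $\Omega_\cM$ for its top power.
The set $\cM_K\cap\cM^s$ is a totally real submanifold of real dimension $N$, on
which $\Omega_\cM$ restricts to a constant multiple of our probability measure.
In particular, a proper subvariety of $\cM$ meets $\cM_K$ in a set of measure
zero.

Let $\cN$ be the quotient of $\cM$ by the finite group $\Hom(\pi,\mu_n)$, where
$\mu_n$ is the centre of $\SL(n,\CC)$. The form $\Omega_\cM$ descends to a
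rational form on $\cN$. For $\delta\in\pi$, the function
 $$
 F_\delta(\rho)=\tr\rho(\delta)\cdot\tr\rho(\delta^{-1})
 $$
is regular on $\cN$. It is the sum of all $n^2$ ratios of eigenvalues of
$\rho(\delta)$.

Throughout this section we fix a pants decomposition $c_1,\ldots,c_k$ of
$\Sigma$, where $k=3g-3$.

\subsection{Eigenvalues of the pants curves}

\begin{lem}\label{lem:galois}
The map $\chi:\cM\to(T/S_n)^k$ given by the characteristic polynomials of the
$\rho(c_i)$ is dominant. The splitting field of these polynomials over $\CC(\cM)$
has Galois group $(S_n)^k$.
\end{lem}

\begin{proof}
The matrices
 $$
 A=-\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
 B=-\begin{pmatrix}1&0\\-2&1\end{pmatrix},\qquad (AB)^{-1}
 $$
and their inverses are non-central of trace $-2$, so they are all conjugate in
$\SL(2,\CC)$. They define a Zariski dense representation of the group of each
pair of pants, and these representations can be glued to one of $\pi$. Let
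$\rho_0$ be its $(n-1)$-st symmetric power. Then $\rho_0$ is irreducible on each
pair of pants, and each $\rho_0(c_i)$ is a single Jordan block.

Let $\fg$ be the adjoint local system of $\rho_0$. The cokernel of
$H^1(\Sigma,\fg)\to\bigoplus H^1(c_i,\fg)$ embeds in
 $$
 \bigoplus_R H^2(R,\partial R;\fg)=\bigoplus_R H^0(R,\fg)^*=0,
 $$
where $R$ runs over the pairs of pants. The space $H^1(c_i,\fg)$ is the normal
space to the conjugacy class of $\rho_0(c_i)$, and the characteristic polynomial
is a submersion at a regular element. Hence $\chi$ is smooth at $\rho_0$, and in
particular dominant.

The variety $\widehat\cM=\cM\times_{(T/S_n)^k}T^k$ is finite and flat over $\cM$,
so each of its irreducible components maps onto $\cM$. It has only one point over
$\rho_0$, and it is smooth at that point. Therefore $\widehat\cM$ is irreducible,
which gives the second assertion.
\end{proof}

\subsection{The Hitchin component}
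Let $\Hit$ be the Hitchin component of representations $\pi\to\PGL(n,\RR)$, taken
up to conjugacy. Hitchin representations are irreducible and lift to
$\SL(n,\RR)$. The resulting map $\Hit\to\cN$ is proper, since the map from the
real character variety to the complex one is proper \cite{RS}. For $\rho\in\Hit$
and $\delta\neq1$, the eigenvalues of $\rho(\delta)$ are real, distinct and of
one sign \cite{La,BD}. Let $\ell_\rho(\delta)$ be the logarithm of the ratio of
the largest to the smallest in absolute value. Then
\begin{equation}\label{eq:length}
 e^{\ell_\rho(\delta)}\leq F_\delta(\rho)\leq n^2e^{\ell_\rho(\delta)}.
\end{equation}

Cut each pair of pants into two ideal triangles spiralling to its boundary.
Following Fock and Goncharov \cite{FG}, Bonahon and Dreyer \cite{BD} attach to
$\rho\in\Hit$ the triple ratios of the flags at the vertices of each triangle,
and the double ratios across each isolated or closed leaf. They prove that the
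logarithms of these numbers identify $\Hit$, real analytically, with an open cone
in an $N$-dimensional rational linear subspace. The logarithms of the ratios of
consecutive eigenvalues of the $\rho(c_i)$ are integral linear forms on this
subspace, and the cone is the set where all of them are positive.

Exponentiating, we obtain a torus $\TT\cong(\CC^*)^N$ and characters
$\alpha_{i,a}$ of $\TT$, for $1\leq i\leq k$ and $1\leq a\leq r$, such that
\begin{equation}\label{eq:cone}
 \Hit=\{y\in\RR_{>0}^N\ |\ \alpha_{i,a}(y)>1\text{ for all }i,a\}.
\end{equation}
Here $\alpha_{i,a}$ is the ratio of the $a$-th to the $(a+1)$-st eigenvalue of
$\rho(c_i)$. All the triple and double ratios are also characters of $\TT$.

\begin{prop}\label{prop:chart}
The map $\Hit\to\cN$ extends to a dominant, generically finite rational map
$\Phi:\TT\dashrightarrow\cN$, and
 $$
 \Phi^*\Omega_\cM=\kappa\,\dlog x_1\wedge\cdots\wedge\dlog x_N
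 $$
for a constant $\kappa\neq0$. The characters $\alpha_{i,a}$ are multiplicatively
independent.
\end{prop}

\begin{proof}
We follow the reconstruction of $\rho$ from its invariants. A generic triple of
flags is recovered from its triple ratios by rational formulae, up to a
projective transformation. The flag at the far vertex of an adjacent triangle is
then a rational function of the double and triple ratios \cite[Section 9]{FG}.
An element of the group of a pair of pants acts by the unique projective
transformation taking one generic triple of flags to its translate, so this
transformation is rational too.

The holonomy of a boundary curve preserves the flag at a spiralling vertex and
has distinct eigenvalues. Hence its eigenlines are rational, and so are the flags
at both ends of its axis. The projective transformation which attaches the next
pair of pants must match these two flags, and it is then determined rationally by
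the double ratios of the closed leaf. So we obtain a rational map
$\TT\dashrightarrow\Hom(\pi,\PGL(n,\CC))$. The obstruction to lifting to
$\SL(n,\CC)$ is locally constant and vanishes on $\Hit$, so this defines $\Phi$.
Its differential has rank $N$ on $\Hit$, so it is dominant and generically
finite.

Sun and Zhang \cite[Theorem 1.1]{SuZ} prove that Goldman's form has constant
coefficients in the coordinates on $\Hit$ of Sun, Wienhard and Zhang \cite{SWZ};
for $n=2$ this is Wolpert's formula. These coordinates have the same triangle and
isolated leaf invariants as those of Bonahon and Dreyer. The two sets of closed
leaf invariants measure the same gluing transformations, from reference positions
which depend only on the other invariants. So the change of coordinates is block
triangular with constant Jacobian. This proves the formula for $\Phi^*\Omega_\cM$
on $\Hit$, which is Zariski dense in $\TT$.

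The last assertion follows from the dominance of $\Phi$ and of $\chi$.
\end{proof}

\section{The poles of the volume form}\label{sec:poles}

\subsection{Curves carried by $\gamma$}
We use two results on geodesic currents. Bonahon \cite{Bo} proved that the
weighted closed geodesics are dense in the space of currents, and that the
geometric intersection number $i(\cdot,\cdot)$ extends continuously to that
space. Martone and Zhang \cite{MZ} proved that for each $\rho\in\Hit$ there is a
current $\mu_\rho$ with $i(\mu_\rho,\delta)=\ell_\rho(\delta)$ for all
$\delta\neq1$.

\begin{lem}\label{lem:curves}
Suppose that $\gamma\neq1$ is not a power of a simple element. Then there are two
disjoint, non-isotopic, essential simple closed curves $c_1,c_2$ and a constant
$C$ such that
 $$
 \ell_\rho(c_1)\leq C\,\ell_\rho(\gamma),\qquad
 \ell_\rho(c_2)\leq C\,\ell_\rho(\gamma)\qquad\text{for all }\rho\in\Hit .
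 $$
\end{lem}

\begin{proof}
We may assume that $\gamma$ is not a proper power. Fix a hyperbolic metric, and
let $\Gamma\subset\Sigma$ be the graph formed by the closed geodesic of $\gamma$.
This geodesic crosses itself, so the image of $\pi_1(\Gamma)$ in $\pi$ is not
abelian. Take a regular neighbourhood of $\Gamma$ and fill in the complementary
discs. This gives an incompressible subsurface of negative Euler characteristic,
in which every closed curve is homotopic to an edge path of $\Gamma$.

This subsurface contains a pair of pants with essential boundary curves. If two
of these are isotopic in $\Sigma$, then they are non-separating and the third is
separating. So two of the three are not isotopic, and we call them $c_1,c_2$.
Represent them by edge paths which run at most $C$ times over each edge of
$\Gamma$.

Any closed geodesic $\delta$ can be perturbed so that it avoids the vertices of
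$\Gamma$ and crosses $\Gamma$ exactly $i(\delta,\gamma)$ times. Hence
$i(\delta,c_j)\leq C\,i(\delta,\gamma)$ for $j=1,2$. By density and continuity
the same holds for every current, and in particular for $\mu_\rho$.
\end{proof}

\subsection{The fibration associated to $\gamma$}\label{sub:fibration}
Let $\gamma\neq1$. If $\gamma$ is not a power of a simple element, we take a
pants decomposition whose first two curves are those of Lemma \ref{lem:curves}.
Otherwise we take any pants decomposition.

There is a homomorphism from $\pi$ to a free group which does not kill $\gamma$
\cite{Ba}, and a non-trivial word map on $\SL(n,\CC)$ is dominant \cite{Bor}. So
the characteristic polynomial of $\rho(\gamma)$ defines a dominant map
$\cM\to T/S_n$. Choose dense Zariski open subsets $\TT^\circ\subset\TT$ and
$\cM^\circ\subset\cM^s$ which are finite and \'etale over the same open subset of
$\cN$, and such that $\rho(\gamma)$ has distinct eigenvalues on $\cM^\circ$.
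Define
 $$
 X^\circ=\{(x,\rho,\lambda)\in\TT^\circ\times\cM^\circ\times T\ |\
 \Phi(x)=[\rho],\ \lambda\text{ is conjugate to }\rho(\gamma)\}.
 $$
This variety is finite and \'etale over both $\TT^\circ$ and $\cM^\circ$. We are
in the situation of section \ref{sec:periods}, and $\Omega_\cM$ pulls back to
$\kappa\,\Omega$. We choose $\overline X$ so that, in addition, the map
$X^\circ\to\cM$ extends to a morphism from $\overline X$ to a projective
compactification $\overline\cM$ of $\cM$.

\begin{prop}\label{prop:poles}
Let $Q$ be a component of $P$.
\begin{itemize}
\item[(i)] The image of $Q$ lies in $\overline\cM\setminus\cM$.
\item[(ii)] Suppose that $\gamma$ is not a power of a simple element and that
$F_\gamma$ has no pole along $Q$. Then $\ord_Q(\alpha_{i,a})=0$ for $i=1,2$ and
all $a$.
\end{itemize}
\end{prop}

\begin{proof}
Write $v=\ord_Q$ and $w=w(Q)$. As a function on $\TT$, each $F_{c_i}$ is a sum of
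characters, among which are the $\alpha_{i,a}^{\pm1}$. So Lemma
\ref{lem:toric}(i) gives
\begin{equation}\label{eq:units}
 v(F_{c_i})\geq0\quad\Longrightarrow\quad v(\alpha_{i,a})=0\ \text{ for all }a .
\end{equation}

(i) Suppose that the image of $Q$ meets $\cM$. Then $v\geq0$ on the coordinate
ring of $\cN$. By \eqref{eq:units} and \eqref{eq:cone}, we have $t^wy\in\Hit$ for
all $y\in\Hit$ and $t>0$. Since $w\neq0$, this path leaves every compact subset
of $\Hit$ as $t\to0$. But for general $y$ its image in $\cN$ stays bounded, by
Lemma \ref{lem:toric}(i) applied to generators of the coordinate ring. This
contradicts the properness of $\Hit\to\cN$.

(ii) The path $t^wy$ need not stay in $\Hit$, so we first reorder the eigenvalues
of the pants curves. Extend $v$ to a valuation $\bar v$ of an algebraic closure
of the function field of the component of $X^\circ$ in question. By Lemma
\ref{lem:galois}, the automorphisms of this closure over $\CC(\cM)$ permute the
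eigenvalues of the $\rho(c_i)$ arbitrarily and independently. So we can choose
such an automorphism $\tau$ for which $v'=\bar v\circ\tau$ satisfies
 $$
 v'(\alpha_{i,a})\leq0\qquad\text{for all }i,a .
 $$
The restriction of $v'$ to $\CC(\TT)$ is a positive multiple of a divisorial
valuation, and $v'$ agrees with $v$ on $\CC(\cN)$.

In a finite extension of function fields, the number $\ord(\Omega)+1$ is
multiplied by the ramification index. Since $\Omega$ is defined over $\CC(\cN)$,
it therefore has a pole at $v'$. Rescale $v'$ so that it is normalised on
$\CC(\TT)$, and put $w'=w(v')$. By \eqref{eq:cone}, we now have
$\rho_t:=t^{w'}y\in\Hit$ for all $y\in\Hit$ and $0<t\leq1$.

Take $y$ general. Since $v'(F_\gamma)\geq0$, Lemma \ref{lem:toric}(i) shows that
$F_\gamma(\rho_t)$ is bounded as $t\to0$. By \eqref{eq:length} and Lemma
\ref{lem:curves}, so is $F_{c_i}(\rho_t)$ for $i=1,2$. Hence $v'(F_{c_i})\geq0$,
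by Lemma \ref{lem:toric}(i) again. As $F_{c_i}\in\CC(\cN)$, we get
$v(F_{c_i})\geq0$, and \eqref{eq:units} completes the proof.
\end{proof}

\begin{cor}\label{cor:star}
If $\gamma$ is not a power of a simple element, then \eqref{eq:star} holds.
\end{cor}

\begin{proof}
Suppose that $Q_1\cap\cdots\cap Q_m$ dominates $T$, where $m=N-r$. Then each
$Q_j$ dominates $T$. As $F_\gamma$ is a Laurent polynomial in $\lambda$, it has
no pole along $Q_j$. By Proposition \ref{prop:poles}(ii), the vectors $w(Q_j)$
are annihilated by the $2r$ characters $\alpha_{1,a},\alpha_{2,a}$. These
characters are independent, so the $w(Q_j)$ lie in a space of dimension $N-2r$.
By Lemma \ref{lem:toric}(ii) they are linearly independent. Hence $N-r\leq N-2r$,
which is absurd.
\end{proof}

\section{The word measure of a simple curve}\label{sec:simple}

Let $\Lambda$ run over the irreducible representations of $K$, with characters
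$\chi_\Lambda$ and dimensions $d_\Lambda$. The series
$\zeta(s)=\sum d_\Lambda^{-s}$ converges for $s>2/n$ \cite{LL}. By Frobenius'
formula, the product of $h\geq1$ commutators of Haar random elements of $K$ has
density
 $$
 q_h=\sum_\Lambda d_\Lambda^{1-2h}\chi_\Lambda\in L^2(K).
 $$
We use Witten's gluing formulae \cite{Wi} (see also \cite{MW,Se}) in the
following form, all densities being taken with respect to Haar measure.
\begin{itemize}
\item If $c$ is non-separating, then $\rho(c)$ has density
\begin{equation}\label{eq:nonsep}
 \zeta(2g-2)^{-1}\sum_\Lambda d_\Lambda^{2-2g}\,|\chi_\Lambda|^2 .
\end{equation}
\item If $1\leq h\leq g-1$, then $(A_1,B_1,\ldots,A_h,B_h)$ has density
\begin{equation}\label{eq:half}
 \zeta(2g-2)^{-1}\,q_{g-h}\Big(\prod_{i=1}^h[A_i,B_i]\Big)
\end{equation}
on $K^{2h}$, up to conjugation. So if $c$ separates $\Sigma$ into pieces of genus
$h$ and $g-h$, then $\rho(c)$ has density
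\begin{equation}\label{eq:sep}
 \zeta(2g-2)^{-1}\,q_h\,q_{g-h}.
\end{equation}
\end{itemize}
Up to a constant, $p_c$ is obtained from \eqref{eq:nonsep} or \eqref{eq:sep} by
multiplying by $|\Delta|^2$, where $\Delta$ is the Weyl denominator.

\begin{prop}\label{prop:simple}
Let $c$ and $c'$ be simple.
\begin{itemize}
\item[(i)] For every $l\geq1$, the density $p_{c^l}$ is piecewise polynomial in
$\theta$.
\item[(ii)] If $l\geq2$, then $\nu_{c^l}\neq\nu_{c'}$.
\item[(iii)] If $\nu_c=\nu_{c'}$, then an automorphism of $\pi$ takes $c$ to
$c'$.
\end{itemize}
\end{prop}

\begin{proof}
(i) For an integer $s\geq1$, put
 $$
 \mathcal B_s(\theta)=\sum_\mu\frac{e^{i\langle\mu,\theta\rangle}}
 {\prod_{\alpha>0}\langle\mu,\alpha\rangle^{s}},
 $$
where $\mu$ runs over the regular weights and $\alpha$ over the positive roots.
This multiple Bernoulli series is polynomial on each chamber of a locally finite
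arrangement of affine hyperplanes \cite{Sz}, and it is continuous for $s\geq2$.
By Weyl's formulae, $\Delta\,q_h$ is a constant multiple of $\mathcal B_{2h-1}$,
and the product of \eqref{eq:nonsep} with $|\Delta|^2$ is a constant multiple of
$\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,
\mathcal B_{2g-2}(\theta-\sigma\theta)$. This proves the assertion for $l=1$. The
$l$-th power map is piecewise affine on the alcove, with invertible linear parts,
so the general case follows.

(ii) Each $\Delta\chi_\Lambda$ is bounded by $n!$ and vanishes on $\partial\fA$.
So the series for $|\Delta|^2$ times \eqref{eq:nonsep} converges uniformly. So
does the series for $\Delta\,q_h$, unless $(n,h)=(2,1)$, in which case its sum is
a constant multiple of $\pi-\theta_1$. It follows that $p_{c'}$ tends to zero at
every point of $\partial\fA$ if $n\geq3$, and at the point corresponding to
$-1\in\SU(2)$ if $n=2$.

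Next, $p_c$ is bounded below by a positive constant near each regular diagonal
element $t\in K$. This is clear for \eqref{eq:nonsep}. For \eqref{eq:sep}, write
$t=[s,u]$, where $s$ is diagonal and $u$ represents an $n$-cycle of the Weyl
group. The common centraliser of $s$ and $u$ centralises $t$. So it consists of
diagonal matrices commuting with $u$, and is finite. Hence the product of $h$
commutators is a submersion at $(s,u,1,\ldots,1)$ \cite{Go84}, and $q_h$ is
bounded below near $t$ for every $h$.

Now choose a regular $t$ such that $t^l$ is not regular; for $n=2$, take
$\theta_1=\pi/l$. The $l$-th power map is a local diffeomorphism of the maximal
torus. So $p_{c^l}$ is bounded below near the point of $\partial\fA$
corresponding to $t^l$, whereas $p_{c'}$ tends to zero there.

(iii) We compare expected traces. If $c$ is non-separating, then
\eqref{eq:nonsep} is invariant under the centre of $K$, so the expected trace is
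zero. If $c$ is separating, then by \eqref{eq:sep} it equals
$\varphi(h)/\zeta(2g-2)$, where
 $$
 \varphi(h)=\sum_{\Lambda'\subset\Lambda\otimes\CC^n}
 d_\Lambda^{1-2h}\,d_{\Lambda'}^{1-2(g-h)}>0 .
 $$
In this sum $1/n\leq d_{\Lambda'}/d_\Lambda\leq n$, so it converges for all real
$h$. Replacing $(\Lambda,\Lambda')$ by the duals of $(\Lambda',\Lambda)$ shows
that $\varphi(h)=\varphi(g-h)$. Every term is convex in $h$, and the term with
$\Lambda$ trivial is strictly convex. Hence $\varphi$ is strictly decreasing for
$h\leq g/2$.

So $\nu_c$ determines whether $c$ separates and, if it does, the pair
$\{h,g-h\}$. These data classify oriented simple closed curves up to
homeomorphisms of $\Sigma$, when we allow those which reverse orientation.
\end{proof}

\section{The word measure of an arbitrary curve}\label{sec:general}

Let $\gamma\neq1$, and keep the notation of subsection \ref{sub:fibration}.

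\begin{prop}\label{prop:density}
The measure $\nu_\gamma$ has a density $p_\gamma$ on $\fA$. There is an open
subset $\fA_\gamma\subset\fA$ of full measure on which $p_\gamma$ is locally the
restriction of a period to the points $b=e^{i\theta}$.
\end{prop}

\begin{proof}
The characteristic polynomial of $\rho(\gamma)$ is a submersion outside a proper
subvariety of $\cM$. So it is a submersion almost everywhere on $\cM_K$, and
$\nu_\gamma$ has a density. Let
 $$
 R=\{(x,\rho,\lambda)\in X^\circ\ |\ \rho\in\cM_K,\ \lambda\in e^{i\fA}\}.
 $$
This is a semialgebraic manifold of real dimension $N$, which is a finite
covering of $\cM_K\cap\cM^\circ$ of constant degree. We orient it by the
symplectic volume form. Its closure in $\overline X$ maps into the compact set
$\cM_K\subset\cM$. By Proposition \ref{prop:poles}(i), this closure does not meet
$P$.

For general $b=e^{i\theta}$, the fibre $R_b=R\cap\lambda^{-1}(b)$ is an oriented
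semialgebraic $m$-manifold, possibly empty, which is closed in
$X^\circ\cap\lambda^{-1}(b)$. Its closure is a compact subset of $Y_b$, obtained
by adding points of $Z$. Triangulating this closure, we get a class
$[R_b]\in H_m(Y_b,Y_b\cap Z)$.

We apply Hardt's triviality theorem \cite{Ha} to $\lambda$ over $e^{i\fA}$,
compatibly with the subsets $R$, $Z$ and $P$. It shows that $[R_b]$ is locally
constant on a dense open semialgebraic subset $e^{i\fA_\gamma}$ of
$S\cap e^{i\fA}$. By Fubini's theorem, $p_\gamma(\theta)$ is a constant multiple
of $\int_{R_b}\eta$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (i) is Proposition \ref{prop:simple}(i), since the monodromy acts on a
polynomial in $\theta$ by translations. For (ii), $p$ is a period by Proposition
\ref{prop:density}, and so is every linear combination of its branches. Condition
\eqref{eq:star} holds by Corollary \ref{cor:star}. So Proposition
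\ref{prop:periods} and Corollary \ref{cor:periods} apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
An automorphism of $\pi$ preserves the symplectic form up to sign, so it
preserves word measures. Conversely, suppose that $\nu_\gamma=\nu_c$. Then
$\gamma\neq1$, and by Proposition \ref{prop:simple}(i) some non-zero germ of
$p_\gamma$ on $\fA_\gamma$ is a polynomial in $\theta$. By Theorem
\ref{thm:B}(ii), we have $\gamma=(c')^l$ with $c'$ simple and $l\geq1$. Now
$l=1$ by Proposition \ref{prop:simple}(ii), and Proposition
\ref{prop:simple}(iii) gives the required automorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
(i) The density of Haar measure on $\fA$ is a constant multiple of $|\Delta|^2$.
This is a non-zero Laurent polynomial in $\lambda$, and it is not a polynomial in
$\theta$ on any open set. So it is excluded in both cases of Theorem \ref{thm:B}.

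(ii) Take $g=h+1$, and regard the free group as the fundamental group of a
subsurface $\Sigma'\subset\Sigma$ of genus $h$, with geodesic boundary
$\partial$. By \eqref{eq:half}, the hypothesis gives $\nu_w=\nu_{a_1}$. By
Theorem \ref{thm:A}, the closed geodesic of $w$ is simple and non-separating. It
lies in $\Sigma'$, and it does not separate $\Sigma'$ because it is not
null-homologous. So a homeomorphism of $\Sigma'$ takes it to $a_1$, and $w$ is
primitive.
\end{proof}

\end{document}
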